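\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Curved fronts of bistable reaction-diffusion equations in spatially periodic media: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Guo and Wang proved that a spatially periodic bistable reaction-diffusion equation in $\R^N$ has a unique polytope-like curved front with prescribed pulsating fronts on its facets, provided that the speeds of the pulsating fronts satisfy certain conditions. Their proof uses second derivatives of the profiles with respect to the direction. We prove the same theorem, under the same hypotheses, without differentiating the profiles with respect to the direction. The proof rests on a Lipschitz estimate, obtained from the Harnack inequality, and on comparison with one pulsating front at a time. The stability of the curved front follows from the same lemmas.
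\end{abstract}

\section{Introduction}

We study curved fronts of the reaction-diffusion equation
\begin{equation}\label{eq}
u_t-\nabla\cdot(A(x)\nabla u)=f(x,u),\qquad (t,x)\in\R\times\R^N,\quad N\ge2,
\end{equation}
in a periodic medium. Periodicity refers to a fixed lattice $L_1\mathbb Z\times\dots\times L_N\mathbb Z$ with cell $\mathbb T^N$. The hypotheses are those of Guo and H.~Wang \cite{GW}:
\begin{itemize}
\item[(A1)] $f$ is H\"older continuous in $x$ uniformly in $u\in[0,1]$, and $C^2$ in $u$ uniformly in $x$.
\item[(A2)] $f$ is periodic in $x$.
\item[(A3)] $f(x,\cdot)$ vanishes at $0$ and $1$, is negative on $(0,\theta_x)$ and is positive on $(\theta_x,1)$, where $\theta_x\in(0,1)$. For some $\kappa>0$ and $\sigma\in(0,1/2)$, one has $f_u\le-\kappa$ whenever $u\notin(\sigma,1-\sigma)$.
\item[(A4)] $A$ is smooth, periodic and uniformly positive definite.
\end{itemize}
We continue $f(x,\cdot)$ by its tangent lines outside $[0,1]$ and put $M=\sup|f_u|$. All solutions take values in $[0,1]$. For an entire solution, this is the same as being bounded.

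In the homogeneous case, the planar fronts were analyzed by Fife and McLeod \cite{FM}. V-shaped and conical fronts were constructed by Ninomiya and Taniguchi \cite{NT} and by Hamel, Monneau and Roquejoffre \cite{HMR}, and pyramidal fronts by Taniguchi \cite{T} and by Kurokawa and Taniguchi \cite{KT}. Guo and K.~Wang \cite{GKW} obtained polytope-like fronts whose shape changes in time. All of these fit the following notion of Berestycki and Hamel.

\begin{definition}[\cite{BH}]\label{def:tf}
An entire solution $u$ of \eqref{eq} is a \emph{transition front} connecting $0$ and $1$ if, for each $t$, the space $\R^N$ splits into two nonempty open sets $\Omega_t^\pm$ and their common boundary $\Gamma_t$ so that the following hold uniformly in $t$. The set $\Gamma_t$ is covered by a bounded number of rotated continuous graphs. For every $r>0$, each of $\Omega_t^\pm$ contains a ball of radius $r$ within a distance $C(r)$ of any point of $\Gamma_t$. Finally, $u\to1$ in $\Omega_t^+$ and $u\to0$ in $\Omega_t^-$ as $d(x,\Gamma_t)\to\infty$.
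\end{definition}

In periodic media, pulsating fronts take the place of planar ones.

\begin{definition}
A \emph{pulsating front} with direction $e\in\Sph$ and speed $c_e$ is an entire solution $U_e(x\cdot e-c_et,x)$ of \eqref{eq} whose profile $U_e(\xi,x)$ is periodic in $x$ and satisfies $U_e(-\infty,x)=1$ and $U_e(+\infty,x)=0$ uniformly in $x$.
\end{definition}

As in \cite{GW}, we assume throughout that
\begin{itemize}
\item[(H1)] $\int_{\mathbb T^N\times[0,1]}f(x,u)\,dx\,du>0$,
\item[(H2)] a pulsating front with $c_e\ne0$ exists in every direction $e\in\Sph$.
\end{itemize}
It is then known that $c_e$ is unique, that $U_e$ is unique up to shifts in $\xi$, and that
\begin{equation}\label{basic}
c_e>0,\qquad \partial_\xi U_e<0.
\end{equation}
See \cite{D,G} for the sign and \cite[Theorems 1.11, 1.12, 1.14]{BH} for the rest. The shifts of the $U_e$ may be fixed in any way.

Let $e_0,e_1,\dots,e_n\in\Sph$ with $n\ge2$. Consider the polytope $\cQ=\{x:\min_{1\le i\le n}x\cdot e_i>0\}$, its facets $\widetilde Q_i=\partial\cQ\cap\{x\cdot e_i=0\}$, and the union of its ridges $\cR=\bigcup_{i\ne j}\widetilde Q_i\cap\widetilde Q_j$. Put
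\begin{gather*}
\mathcal L(\cQ)=\{e\in\Sph: x\cdot e\ge0\text{ for all }x\in\cQ\},\qquad
g(p)=\frac{|p|\,c_{p/|p|}}{p\cdot e_0}\quad(p\cdot e_0>0),\\
\underline V(t,x)=\max_{1\le i\le n}U_{e_i}(x\cdot e_i-c_{e_i}t,x).
\end{gather*}
Our aim is a short proof of the main theorem of \cite{GW}. The case $N=2$, $A\equiv I$ is due to Guo, Li, Liu and Wang \cite{GLLW}. For combustion nonlinearities, see \cite{SZ}.

\begin{theorem}[{\cite[Theorem 1.3]{GW}}]\label{main}
Assume that, for all $i\neq j$ in $\{1,\dots,n\}$,
\begin{itemize}
\item[(i)] $e_i\cdot e_0>0$ and $e_i\ne e_j$,
\item[(ii)] $g(e_i)=\hat c$ does not depend on $i$,
\item[(iii)] $g(e)<\hat c$ for all $e\in\mathcal L(\cQ)\setminus\{e_1,\dots,e_n\}$,
\item[(iv)] $\nabla g(e_i)\cdot e_j<0$.
\end{itemize}
Then \eqref{eq} has a transition front $V$ with
\[
\Gamma_t=\partial\cQ+\hat cte_0,\qquad \Omega_t^-=\cQ+\hat cte_0,\qquad \Omega_t^+=(\R^N\setminus\overline{\cQ})+\hat cte_0,
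\]
such that $V_t>0$ in $\R\times\R^N$ and
\begin{equation}\label{asym}
V(t,x)-\underline V(t,x)\to0\quad\text{uniformly as } d(x,\cR+\hat cte_0)\to\infty .
\end{equation}
No other entire solution satisfies \eqref{asym}.
\end{theorem}

Condition (iv) presupposes that $g$ is differentiable at the $e_i$. This is always the case, as shown in \cite{GW}, and Remark~\ref{rem:diff} gives an independent proof. Our lemmas also yield the stability of $V$.

\begin{theorem}[{\cite[Theorem 1.4]{GW}}]\label{stab}
Assume {\rm(i)--(iv)}. Let $u$ solve \eqref{eq} for $t>0$ with initial value $0\le u_0\le1$, where $u_0-\underline V(0,\cdot)\to0$ uniformly as $d(x,\cR)\to\infty$. Then $\|u(t,\cdot)-V(t,\cdot)\|_{L^\infty(\R^N)}\to0$ as $t\to+\infty$.
\end{theorem}

The proofs in \cite{GLLW,GW} insert a front $U_{e(x)}$ with variable direction into the equation. They therefore need $e\mapsto U_e$ to be twice differentiable, which is obtained by inverting a degenerate elliptic operator in Sobolev spaces as in \cite{G}. They also need exponential decay estimates for derivatives of $U_e$ in $\xi$ and in $e$. We need neither, because our curved barrier is never inserted into the equation. To bound a solution at one point, we freeze the direction there and compare with a single flat front during one unit of time (Lemma~\ref{lem:comp}). This requires only that $U_e$ be Lipschitz in $e$ for the sup norm, which follows from the maximum principle and one application of the Harnack inequality (Lemma~\ref{lem:lip}). Moreover, the barriers need only be ordered up to a small error. Thus the comparison theorem for general invasions \cite[Lemma 2.5]{GW} is not needed either.

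Several ingredients are borrowed. Flattening a convex surface by a dilation goes back to \cite{NT,T}. The exponential sum and the weight $h$ of Section~\ref{sec:surface} come from \cite{GKW,GW}. Lemma~\ref{lem:speed} is a form of \cite[Lemma 3.1]{GW}, and the tilted directions of Section~\ref{sec:stab} also come from \cite{GW}. The correction that decays in time is that of \cite{FM}, and uniqueness is proved by sliding in time as in \cite{BH,GW}. Freezing the direction is in the spirit of Evans's perturbed test functions \cite{E} and of Weinberger's discrete-time approach \cite{W}. Continuity with respect to the direction was obtained by comparison arguments in \cite{AG,G,GHR}, and Lemma~\ref{lem:lip} is a quantitative result of that kind. No lemma of \cite{GLLW,GW,GKW} is assumed.

Section 2 contains the comparison principle and the barrier. Theorem~\ref{main} is proved in Section 3 and Theorem~\ref{stab} in Section 4. The appendix proves Lemma~\ref{lem:lip}.

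\section{Preliminaries}

Write $\cP u=u_t-\nabla\cdot(A\nabla u)$. Besides \eqref{basic} and the maximum principle, we use two classical facts, for which see \cite[Chapters IV and VII]{L}.
\begin{itemize}
\item[(F1)] \emph{Schauder estimates.} For some $\beta\in(0,1)$, the solutions of \eqref{eq} on $\{t>s\}$ are bounded in $C^{2,\beta}(\{t\ge s+1\})$, jointly in $(t,x)$, by a constant depending only on $A$ and $f$. (Apply the interior estimates to $u$ and then to $u_t$. By (A1) and interpolation, $f_u$ is H\"older continuous.)
\item[(F2)] \emph{Harnack inequality.} If $z\ge0$ and $|\cP z|\le Bz$ in $[t_0-T-1,t_0]\times\R^N$, then $z(t,x)\le C(A,B,T)\,z(t_0,x_0)$ for $1\le t_0-t\le T$ and $|x-x_0|\le T$.
\end{itemize}
The letter $C$ denotes positive constants that are independent of the parameters $\alpha$ and $\eps$ below.

\subsection{Pulsating fronts and a comparison principle}

For $p\in\R^N\setminus\{0\}$ and $e=p/|p|$, define
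\[
c(p)=|p|\,c_e,\qquad \Phi_p(\xi,x)=U_e(\xi/|p|+b_e,x),
\]
where $b_e$ is chosen so that $\Phi_p(0,0)=1/2$. Then $\Phi_p(p\cdot x-c(p)t+a,x)$ solves \eqref{eq} for every $a\in\R$. By (F1), the $C^{2,\beta}$ norm of $\Phi_p$ is bounded in terms of $|p|$ and $1/c(p)$. For any affine function $\ell(t,x)$ with $\nabla\ell=p$,
\begin{equation}\label{flat}
\cP\big[\Phi_p(\ell,x)\big]=f(x,\Phi_p)+(\ell_t+c(p))\,\partial_\xi\Phi_p .
\end{equation}

\begin{lemma}\label{lem:lip}
Let $S\subset\R^N\setminus\{0\}$ be compact. The limits of $\Phi_p$ as $\xi\to\pm\infty$ are uniform in $p\in S$, and there are $C,K>0$ such that, for all $p,q\in S$,
\begin{gather}
|c(p)-c(q)|\le C|p-q|,\qquad |\Phi_p(\xi,x)-\Phi_q(\xi',x)|\le C\big(|p-q|+|\xi-\xi'|\big),\label{lip}\\
f_u(x,u)\le K|\partial_\xi\Phi_p(\xi,x)|-\kappa\quad\text{whenever }|u-\Phi_p(\xi,x)|\le\sigma/2.\label{K}
\end{gather}
\end{lemma}

The proof is in the appendix. The next lemma says that a slowly bending front is a barrier, up to a small error that does not grow with time.

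\begin{lemma}\label{lem:comp}
Given a compact set $S\subset\R^N\setminus\{0\}$ and $\gamma>0$, there are $\eps_0,\mu,C>0$ with the following property. Let $0<\eps\le\eps_0$, and let $\psi,h$ be smooth functions on $\R^N$ with
\[
\nabla\psi\in S,\qquad 0<h\le1,\qquad |\nabla^2\psi|+|\nabla h|\le\mu\eps h .
\]
Put $\Psi(t,x)=\Phi_{\nabla\psi(x)}(\psi(x)-t,x)$, and let $u$ solve \eqref{eq} for $t>s$.
\begin{itemize}
\item[(a)] If $c(\nabla\psi)\le1-\gamma h$ and $u\le\Psi+\eps$ at time $s$, then $u\le\Psi+C\eps$ for all $t\ge s$.
\item[(b)] If $c(\nabla\psi)\ge1+\gamma h$ and $u\ge\Psi-\eps$ at time $s$, then $u\ge\Psi-C\eps$ for all $t\ge s$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Replacing $\psi$ by $\psi-s$, we may take $s=0$. Let $\eps_0=\min\{\sigma/4,\gamma/K\}$. With $\mu\in(0,1]$ to be chosen, set
\[
\delta=\eps\,(h+e^{-\mu t}),\qquad \zeta=\psi-t-\frac{K\eps}{\mu}(1-e^{-\mu t}),\qquad \bar u=\Phi_{\nabla\psi}(\zeta,x)+\delta .
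\]
If $D$ denotes the derivative in $(t,x)$, then for $t\ge0$
\begin{equation}\label{slow}
0<\delta\le\frac\sigma2,\qquad \zeta_t+c(\nabla\psi)\le-K\delta,\qquad |D\delta|\le\mu\delta,\qquad |D^2\zeta|\le(1+K)\mu\delta .
\end{equation}
We claim that, for every integer $k\ge0$,
\begin{equation}\label{step}
u\le\bar u\ \text{ at time }k\quad\Longrightarrow\quad u\le\bar u+(k+1-t)\,\delta\ \text{ for }k\le t\le k+1 .
\end{equation}
Since $u\le\bar u$ at time $0$, induction then gives $u\le\bar u+\delta$ for all $t\ge0$. By \eqref{lip}, $\bar u+\delta\le\Psi+(CK/\mu+4)\eps$, which proves (a).

To prove \eqref{step}, fix $(t_0,x_0)\in[k,k+1]\times\R^N$. Let $p=\nabla\psi(x_0)$ and $\delta_0=\delta(t_0,x_0)$, and let $\ell$ be the first-order Taylor polynomial of $\zeta$ at $(t_0,x_0)$. The flat front
\[
w(t,x)=\Phi_p(\ell(t,x),x)+\delta_0
\]
equals $\bar u$ at $(t_0,x_0)$. By \eqref{flat}, \eqref{slow} and \eqref{K},
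\[
\cP w-f(x,w)\ge K\delta_0|\partial_\xi\Phi_p|+f(x,\Phi_p)-f(x,\Phi_p+\delta_0)\ge\kappa\delta_0 .
\]
Hence $(\cP-b)(u-w)\le-\kappa\delta_0$ for some function $b$ with $|b|\le M$.

The segment from $(t_0,x_0)$ to $(k,x)$ has length at most $\langle x-x_0\rangle:=(1+|x-x_0|^2)^{1/2}$. At distance $r$ from its first endpoint, $\delta\le\delta_0e^{r}$ by \eqref{slow}. Integrating the last two bounds in \eqref{slow} along the segment, we see that $|\delta-\delta_0|$, $|\nabla\psi-p|$ and $|\zeta-\ell|$ are each at most $(1+K)\mu\delta_0e^{\langle x-x_0\rangle}$ at $(k,x)$. Thus \eqref{lip} gives
\[
u-w\le\bar u-w\le C_1\mu\delta_0\,e^{\langle x-x_0\rangle}\quad\text{at time }k,
\]
with $C_1$ independent of $\mu$. Choose $\Lambda>0$, depending only on $A$ and $M$, such that $(\cP-M)e^{\Lambda t+\langle x-x_0\rangle}\ge0$. Put $\kappa'=\kappa/(1+M)<1$. The function
\[
z=\delta_0\Big(C_1\mu\,e^{\Lambda(t-k)+\langle x-x_0\rangle}-\kappa'(t-k)\Big)
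\]
satisfies $(\cP-b)z\ge-\kappa\delta_0$ for $k\le t\le k+1$. So $u-w\le z$ there by the maximum principle. At $(t_0,x_0)$ this yields
\[
u-\bar u\le\delta_0\big(C_1\mu e^{\Lambda+1}-\kappa'(t_0-k)\big),
\]
and \eqref{step} follows if $\mu$ is fixed with $C_1\mu e^{\Lambda+1}\le\kappa'$.

(b) Reverse the sign of the last term in each of $\zeta$, $\bar u$ and $w$. Then $\cP w-f(x,w)\le-\kappa\delta_0$, and the same argument applies to $w-u$.
\end{proof}

\subsection{A barrier with asymptotic planes}\label{sec:surface}

From now on (i)--(iv) are assumed. Put $q_i=e_i/c_{e_i}$, so that $c(q_i)=1$ and $q_i\cdot e_0=1/\hat c$. For suitable constants $a_i$,
\[
\underline V=\max_i\Phi_{q_i}(\xi_i,x),\qquad \xi_i=q_i\cdot x-t+a_i=q_i\cdot(x-\hat cte_0)+a_i .
\]
Let $\rho$ be the smallest of the numbers $\xi_1,\dots,\xi_n$ and $\rho+\omega$ the second smallest. The gap $\omega\ge0$ does not depend on $t$. For $\alpha>0$, define functions of $x$ alone by
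\[
\varphi=-\frac1\alpha\ln\sum_je^{-\alpha(q_j\cdot x+a_j)},\qquad
\lambda_i=\frac{e^{-\alpha\xi_i}}{\sum_je^{-\alpha\xi_j}},\qquad
h=\sum_{i\ne j}\lambda_i\lambda_j=1-\sum_i\lambda_i^2 .
\]
For every $i$, we have $0<h\le\min\{1,2(1-\lambda_i)\}$ and
\begin{equation}\label{phi}
\varphi-t=\xi_i+\frac{\ln\lambda_i}{\alpha},\qquad \nabla\varphi=\sum_j\lambda_jq_j,\qquad |\nabla\varphi-q_i|\le C(1-\lambda_i).
\end{equation}
Since $\nabla\lambda_i=\alpha\sum_{j\neq i}\lambda_i\lambda_j(q_j-q_i)$, we also have
\begin{equation}\label{curv}
|\nabla^2\varphi|+|\nabla h|\le C\alpha h .
\end{equation}
The upper barrier is
\[
\overline V(t,x)=\Phi_{\nabla\varphi(x)}(\varphi(x)-t,x).
\]
Lemma~\ref{lem:lip} applies to it, since the convex hull of the $q_i$ lies in the hyperplane $p\cdot e_0=1/\hat c$.

\begin{lemma}\label{lem:bar}
\begin{itemize}
\item[(a)] $d(x,\cR+\hat cte_0)\to\infty$ if and only if $|\rho|+\omega\to\infty$.
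\item[(b)] For fixed $\alpha$, $\overline V-\underline V\to0$ uniformly as $|\rho|+\omega\to\infty$.
\item[(c)] Given $\eps>0$, one has $\underline V\le\overline V+\eps$ in $\R\times\R^N$ for all small $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Both quantities depend only on $x-\hat cte_0$, and the $a_i$ change $\rho$ and $\omega$ by bounded amounts. So take $t=0$ and $a_i=0$. Then $|\rho|+\omega$ is Lipschitz and vanishes on $\cR$, so it is at most $Cd(x,\cR)$. Conversely, let $\xi_i=\rho$ and $\xi_j=\rho+\omega$ at $x$, with $j\ne i$. The point $x-\hat c\rho e_0$ lies in $\widetilde Q_i$, and $\xi_j=\omega$ there. As $e_j\ne\pm e_i$, we can move from it along a line in $\{\xi_i=0\}$ on which $\xi_j$ decreases at a fixed rate. Within a distance $C\omega$ some $\xi_k$ with $k\ne i$ vanishes, and the first such point belongs to $\cR$. Hence $d(x,\cR)\le C(|\rho|+\omega)$.

(b) It suffices to consider sequences along which $\rho=\xi_i$ for a fixed $i$, and either $\rho\to\pm\infty$, or $\rho$ is bounded and $\omega\to\infty$. Since $\lambda_i\ge1/n$, the difference $\varphi-t-\rho$ is bounded by \eqref{phi}. In the first case, $\overline V$ and $\underline V$ therefore tend to the same limit, $0$ or $1$. In the second case $\lambda_i\to1$, and both equal $\Phi_{q_i}(\xi_i,x)+o(1)$ by \eqref{phi} and \eqref{lip}.

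(c) Fix $i$. By \eqref{phi}, $\varphi-t\le\xi_i-(1-\lambda_i)/\alpha$. By \eqref{lip} and the monotonicity in $\xi$, there is $\eps'>0$, independent of $\alpha$, such that $\Phi_{q_i}(\xi_i,x)\le\overline V+\eps$ wherever $1-\lambda_i\le\eps'$. At any other point, $\xi_i\ge\eps'/(2\alpha)$ or $\varphi-t\le-\eps'/(2\alpha)$. For small $\alpha$ this gives $\Phi_{q_i}(\xi_i,x)\le\eps$ or $\overline V\ge1-\eps$, so the same inequality holds.
\end{proof}

\section{Existence and uniqueness of curved fronts}

The function $g$ is homogeneous of degree $0$. Hence, by (iv), the vectors $y_i=-\nabla g(q_i)/\hat c$ satisfy
\begin{equation}\label{y}
y_i\cdot q_i=0,\qquad y_i\cdot q_j\ge\nu\quad(j\ne i)
\end{equation}
for some $\nu>0$. On the hyperplane $p\cdot e_0=1/\hat c$ we have $c(p)=g(p)/\hat c$, and so
\begin{equation}\label{taylor}
c(p)=1-y_i\cdot p+o(|p-q_i|)\quad\text{as $p\to q_i$ in this hyperplane.}
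\end{equation}

\begin{lemma}\label{lem:speed}
There is $\gamma>0$, independent of $\alpha$, such that $c(\nabla\varphi)\le1-\gamma h$.
\end{lemma}

\begin{proof}
Regard $p=\sum_j\lambda_jq_j$ and $h$ as functions of $\lambda$ in the closed unit simplex. Then $y_i\cdot p\ge\nu(1-\lambda_i)$ and $|p-q_i|\le C(1-\lambda_i)$. Near the vertex $\lambda_i=1$, \eqref{taylor} gives $1-c(p)\ge\nu(1-\lambda_i)/2\ge\nu h/4$. If $\lambda$ is not a vertex, then $y_i\cdot p>0$ for every $i$, so $p/|p|\in\mathcal L(\cQ)\setminus\{e_1,\dots,e_n\}$ and $c(p)<1$ by (iii). By compactness, $1-c(p)$ has a positive lower bound outside those neighborhoods of the vertices, while $h\le1$.
\end{proof}

The next lemma gives both uniqueness and monotonicity.

\begin{lemma}\label{lem:slide}
If two entire solutions $v$ and $w$ satisfy \eqref{asym}, then $v(t,x)\le w(t+\tau,x)$ in $\R\times\R^N$ for all $\tau\ge0$.
\end{lemma}

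\begin{proof}
Put $w^\tau(t,x)=w(t+\tau,x)$ and $m(\tau)=\sup(v-w^\tau)$. By (F1), $m$ is continuous. Choose $R$ such that $v,w\le\sigma$ where $\rho>R$, and $v,w\ge1-\sigma$ where $\rho<-R$.

\emph{Step 1: if $m(\tau)>0$, then $v>w^\tau$ at some point where $\tau-R\le\rho\le R$.}
Take a maximizing sequence for $v-w^\tau$. By (F1), a subsequence of the corresponding translates of $v-w^\tau$ converges in $C^2_{\rm loc}$ to a function that is maximal at the origin. Along this subsequence,
\[
\liminf\big(f(x,v)-f(x,w^\tau)\big)=\liminf\cP(v-w^\tau)\ge0,\qquad v-w^\tau\to m(\tau)>0 .
\]
By (A3), we eventually have $v>\sigma$ and $w^\tau<1-\sigma$. Hence $\rho\le R$ and $\rho-\tau\ge-R$.

\emph{Step 2: sliding.} Suppose that $m(\tau)>0$ for some $\tau\ge0$, and let $\tau_*$ be the supremum of such $\tau$. By continuity and Step 1, $0<\tau_*\le2R$ and $z:=w^{\tau_*}-v\ge0$. Step 1, applied along a sequence $\tau_k\uparrow\tau_*$, gives points $(t_k,x_k)$ at which $|\rho|\le R$ and $z\to0$. We may assume that $\rho=\xi_i$ at all of them, for one index $i$. Since $|\cP z|\le Mz$, (F2) gives
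\begin{equation}\label{small}
z(t_k-1,x_k+ly_i)\to0\quad\text{as }k\to\infty,\ \text{ for each fixed }l>0 .
\end{equation}
By \eqref{y}, the points in \eqref{small} satisfy $\rho=\xi_i\in[1-R,1+R]$ and $\omega\ge\nu l$. Therefore \eqref{asym} and Lemma~\ref{lem:bar}(a) show that at these points
\[
z=\Phi_{q_i}(\xi_i-\tau_*,x)-\Phi_{q_i}(\xi_i,x)+o(1)\quad\text{as }l\to\infty,\ \text{ uniformly in }k .
\]
By \eqref{basic} and periodicity, the difference on the right has a positive lower bound independent of $k$ and $l$. For large $l$ this contradicts \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u_k$ solve \eqref{eq} for $t>-k$ with $u_k(-k,\cdot)=\underline V(-k,\cdot)$. Comparison with each of the $n$ pulsating fronts gives $u_k\ge\underline V$, and hence $u_{k+1}\ge u_k$. By (F1), $u_k$ converges to an entire solution $V\ge\underline V$.

Take $\eps_0$ and $\mu$ from Lemma~\ref{lem:comp}, with $S$ the convex hull of the $q_i$ and $\gamma$ as in Lemma~\ref{lem:speed}. Given $\eps\in(0,\eps_0]$, choose $\alpha$ so small that Lemma~\ref{lem:bar}(c) holds and $C\alpha\le\mu\eps$ in \eqref{curv}. Lemma~\ref{lem:comp}(a) with $\psi=\varphi$ then applies to every $u_k$. Therefore
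\[
\underline V\le V\le\overline V+C\eps\quad\text{in }\R\times\R^N .
\]
As $V$ does not depend on $\eps$, Lemma~\ref{lem:bar}(a),(b) gives \eqref{asym}.

The sets $\Gamma_t$ are translates of one Lipschitz graph over $e_0^\perp$, with $\Omega_t^-$ above and $\Omega_t^+$ below. So the geometric conditions of Definition~\ref{def:tf} hold. The signed height of $x$ above $\Gamma_t$ is $\hat c\rho+O(1)$. By \eqref{asym}, $V\to0$ as $\rho\to+\infty$ and $V\to1$ as $\rho\to-\infty$. Thus $V$ is a transition front with the stated sets.

Lemma~\ref{lem:slide} with $\tau=0$ gives uniqueness, and with $v=w=V$ it gives $V_t\ge0$. If $V_t(t_0,x_0)=0$, then $V_t=0$ for all $t\le t_0$ by the strong maximum principle. This would give $V(t_0,x_0)=\lim_{t\to-\infty}V(t,x_0)=0$, although $V\ge\underline V>0$. Hence $V_t>0$.
\end{proof}

\section{Stability of curved fronts}\label{sec:stab}

We show that $u$ satisfies \eqref{asym} uniformly for $t\ge0$, and then slide as before.

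\begin{proof}[Proof of Theorem~\ref{stab}]
Fix a small $\eps>0$. Choose $R_\eps$ such that $|u_0-\underline V(0,\cdot)|\le\eps/2$ where $|\rho|+\omega\ge R_\eps$ at time $0$.

\emph{Step 1: upper bound.} For small $\alpha$ we have $u_0\le\overline V(0,\cdot)+\eps$. Where $|\rho|+\omega\ge R_\eps$, this follows from Lemma~\ref{lem:bar}(c). Elsewhere two of the $\xi_j$ are at most $R_\eps$, so $\varphi\le R_\eps-\alpha^{-1}\ln2$ and $\overline V\ge1-\eps$. By Lemma~\ref{lem:comp}(a), $u\le\overline V+C\eps$ for $t\ge0$ when $\alpha$ is small.

\emph{Step 2: lower bound.} For each $i$ and for $\eta\in(0,1)$, put
\[
\psi_i=q_i\cdot x+a_i-\frac\eta\alpha\ln\lambda_i,\qquad \underline V_i=\Phi_{\nabla\psi_i}(\psi_i-t,x).
\]
By \eqref{phi}, $\nabla\psi_i=q_i-\eta(\nabla\varphi-q_i)$. This vector stays in a fixed compact subset of the hyperplane $p\cdot e_0=1/\hat c$, and \eqref{curv} holds for $\psi_i$. By \eqref{y} and \eqref{taylor}, we can fix $\eta$, independently of $\alpha$ and $\eps$, so that
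\[
c(\nabla\psi_i)\ge1+\eta\nu(1-\lambda_i)/2\ge1+\eta\nu h/4 .
\]
We check that $\underline V_i(0,\cdot)\le u_0+\eps$ for small $\alpha$. Since $\psi_i-t\ge\xi_i$, there is $\eps'\in(0,1/3)$, independent of $\alpha$, such that $\underline V_i\le\underline V+\eps/2$ wherever $1-\lambda_i\le\eps'$. At such points $\omega\ge\alpha^{-1}\ln2\ge R_\eps$, and the inequality follows. At any other point $\psi_i\ge\rho+\eta\eps'/\alpha$. Then either $\psi_i\ge\eta\eps'/(2\alpha)$ and $\underline V_i\le\eps$, or $\rho\le-\eta\eps'/(2\alpha)$ and $u_0\ge1-\eps$.

By Lemma~\ref{lem:comp}(b), $u\ge\underline V_i-C\eps$ for $t\ge0$ when $\alpha$ is small. The proof of Lemma~\ref{lem:bar}(b) shows that $\underline V_i-\underline V\to0$ as $|\rho|+\omega\to\infty$ within $\{\rho=\xi_i\}$. Since $\eps$ is arbitrary, Steps 1 and 2 show that $u$ satisfies \eqref{asym} uniformly for $t\ge0$.

\emph{Step 3: convergence.} Let $(v,w)$ be $(u,V)$ or $(V,u)$, and repeat the proof of Lemma~\ref{lem:slide} with
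\[
m(\tau)=\limsup_{t\to+\infty}\ \sup_x\,(v-w^\tau)(t,x).
\]
Its first step is unchanged and now provides points with arbitrarily large $t$. In its second step we can thus take $t_k\to+\infty$. In place of $z\ge0$, we have $z\ge-\eps_k$ for $t\ge t_k/2$, with $0<\eps_k\to0$. Since $z+2\eps_k\ge|z|$ there, (F2) applies to $z+2\eps_k$ and again gives \eqref{small}. We conclude that $m(0)\le0$ for both choices of $(v,w)$.
\end{proof}

\begin{remark}
The case of reversed inequalities in (iii) and (iv), treated in \cite[Theorems 1.5 and 1.6]{GW}, is symmetric. Replace $\cQ$ by $-\cQ$, $\underline V$ by the minimum of the $n$ fronts, and $\alpha$ by $-\alpha$. Let $\rho$ and $\rho-\omega$ be the two largest $\xi_i$, and exchange the two parts of Lemma~\ref{lem:comp}.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
Fix $p\ne0$ and write $\Phi=\Phi_p$, $c=c(p)$. Choose $R\ge1$ and $r>0$ such that
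\begin{equation}\label{Rr}
\Phi\le\frac\sigma2\ \text{ for }\xi\ge R,\qquad \Phi\ge1-\frac\sigma2\ \text{ for }\xi\le-R,\qquad \partial_\xi\Phi\le-r\ \text{ for }|\xi|\le R .
\end{equation}
Then \eqref{K} holds for this $p$ with $K=(M+\kappa)/r$. Let $\eta=|q-p|>0$ be small and put $c'=c(q)$. In Steps 1 and 2, the constants and the required smallness of $\eta$ depend on $p$ only through upper bounds for $|p|$, $1/|p|$, $c$, $1/c$, $R$ and $1/r$.

In the variables $(\xi,x)$ with $\xi=q\cdot x-c't$, the operator $\cP$ becomes
\[
\cP_{q,c'}=-c'\partial_\xi-(\nabla+q\partial_\xi)\cdot A(x)(\nabla+q\partial_\xi).
\]
We have $\cP_{q,c'}\Phi_q=f(x,\Phi_q)$ and $\cP_{p,c}\Phi=f(x,\Phi)$, and $\Phi$ is bounded in $C^2$. So for every $\tau\in\R$ the function $Z(\xi,x)=\Phi_q(\xi+\tau,x)-\Phi(\xi,x)$ satisfies
\begin{equation}\label{Z}
\cP_{q,c'}Z=f(x,\Phi+Z)-f(x,\Phi)-(c'-c)|\partial_\xi\Phi|+E,\qquad |E|\le C_0\eta .
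\end{equation}
Since $Z$ is periodic in $x$ and vanishes at $\xi=\pm\infty$, a positive supremum is attained, and $\cP_{q,c'}Z\ge0$ there. Likewise a negative infimum is attained, and $\cP_{q,c'}Z\le0$ there. As $\tau$ runs from $-\infty$ to $+\infty$, $\sup Z$ moves continuously from $1$ to $0$, and $\inf Z$ from $0$ to $-1$.

\emph{Step 1: the speeds.} Let $\delta=2C_0\eta/\kappa$, which is at most $\sigma/2$ for small $\eta$. Choose $\tau$ with $\max Z=\delta$. At a maximum point, \eqref{Z} and \eqref{K} give
\[
0\le\big(K\delta-(c'-c)\big)|\partial_\xi\Phi|-\kappa\delta/2 ,
\]
so $c'-c<K\delta$. Choosing $\tau$ with $\min Z=-\delta$ gives $c'-c>-K\delta$ in the same way. Thus $|c'-c|\le C\eta$.

\emph{Step 2: the profiles.} By Step 1 and \eqref{Z}, with $\delta$ now a larger fixed multiple of $\eta$, we have for every $\tau$
\begin{equation}\label{Z2}
\big|\cP_{q,c'}Z-f(x,\Phi+Z)+f(x,\Phi)\big|\le\kappa\delta/2 .
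\end{equation}
By (A3), this has the following consequence.
\begin{itemize}
\item[$(*)$] If $Z$ has a positive maximum or a negative minimum at a point where $\Phi$ and $\Phi+Z$ are both at most $\sigma$, or both at least $1-\sigma$, then $|Z|\le\delta/2$ at that point.
\end{itemize}
For small $\eta$ we have $\delta\le\sigma/2$, $|q|\ge|p|/2$ and $c/2\le c'\le 2c$. Choose $\tau$ with $\max Z=Z(\xi_0,x_0)=\delta$. By $(*)$ and \eqref{Rr}, $|\xi_0|\le R$. The function
\[
z(t,x)=2\delta-Z\big(\xi_0+q\cdot(x-x_0)-c't,\,x\big)
\]
satisfies $z(0,x_0)=\delta$ and $z\ge\max\{\delta,|Z|\}$. Hence $|\cP z|\le(M+\kappa)z$ by \eqref{Z2}.

Take a translate of the period cell that lies in the half-space $q\cdot(x-x_0)\le-2R-c'$ and within a distance $C$ of $x_0$. For $x$ in this cell and $|\xi|\le R$, the time $t=(\xi_0-\xi+q\cdot(x-x_0))/c'$ belongs to $[-C,-1]$. So (F2) gives $|Z(\xi,x)|\le z(t,x)\le C\delta$. By periodicity,
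\[
|Z|\le C\eta\quad\text{in }[-R,R]\times\R^N .
\]
For small $\eta$ this bound is at most $\sigma/2$. Since $\Phi+Z$ decreases in $\xi$, it is then at most $\sigma$ for $\xi\ge R$ and at least $1-\sigma$ for $\xi\le-R$. Thus $(*)$ controls a negative minimum with $|\xi|>R$, and $|Z|\le C\eta$ everywhere.

It remains to remove the shift. Since $\Phi_q(0,0)=\Phi(0,0)$,
\[
r\min\{|\tau|,R\}\le|\Phi(0,0)-\Phi(-\tau,0)|=|Z(-\tau,0)|\le C\eta .
\]
For small $\eta$ this gives $|\tau|\le C\eta$, and so $\|\Phi_q-\Phi\|_\infty\le\|Z\|_\infty+|\tau|\,\|\partial_\xi\Phi\|_\infty\le C\eta$.

\emph{Step 3: uniformity.} By Steps 1 and 2, the maps $p\mapsto c(p)$ and $p\mapsto\Phi_p\in L^\infty$ are continuous. On the compact set $S$, therefore, $c$ and $1/c$ are bounded and the limits at $\xi=\pm\infty$ are uniform, so one $R$ serves in \eqref{Rr}. The $\Phi_p$ are then bounded in $C^2$. By interpolation, $p\mapsto\partial_\xi\Phi_p\in L^\infty$ is continuous, so one $r$ serves as well. Hence $K$ and all constants in Steps 1 and 2 are uniform on $S$. Together with the bound on $\partial_\xi\Phi_p$, this proves \eqref{lip} when $|p-q|$ is below a fixed threshold. Above that threshold it follows from boundedness.
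\end{proof}

\begin{remark}\label{rem:diff}
Step 1 also shows that the gradient in (iv) always exists. Let $p$ range over a compact subset of $\R^N\setminus\{0\}$, let $k\in\R^N$ be small, and put
\[
W=\tfrac12(\Phi_{p+k}+\Phi_{p-k}),\qquad Y=\tfrac12(\Phi_{p+k}-\Phi_{p-k}),\qquad \bar c=\tfrac12\big(c(p+k)+c(p-k)\big).
\]
By \eqref{lip}, $\|Y\|_\infty\le C|k|$. Interpolation with the $C^{2,\beta}$ bound gives $\|Y\|_{C^2}\le C|k|^{\beta'}$, where $\beta'=\beta/(2+\beta)$. Averaging the equations of $\Phi_{p\pm k}$, we get
\[
|\cP_{p,\bar c}W-f(x,W)|\le C\big(|k|\,\|Y\|_{C^2}+|k|^2+\|Y\|_\infty^2\big)\le C|k|^{1+\beta'} .
\]
The function $W$ decreases in $\xi$ and satisfies \eqref{Rr}. So Step 1 applies with $(W,\bar c)$ in place of $(\Phi,c)$, with $q=p$, and with $|k|^{1+\beta'}$ in place of $\eta$. It yields
\[
|c(p+k)+c(p-k)-2c(p)|\le C|k|^{1+\beta'}.
\]
A locally Lipschitz function with such second differences is locally of class $C^{1,\beta'}$ \cite[Chapter V, \S4]{S}. Hence $c$ and $g$ are continuously differentiable.
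\end{remark}

\end{document}
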